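\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{{\mathbb{R}^d}}
\newcommand{\I}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DA}{\mathcal{D}(A)}
\setlist[enumerate]{label=\upshape(\roman*)}

\begin{document}

\title{A short proof that domains of Feller generators contain
H\"older spaces of variable order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\"uhn and Schilling showed that a function lies in the domain of the generator
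of a Feller process if its H\"older exponent, which may vary in space, stays
above the local order of the generator. We prove their theorem using only
Taylor's formula and the closedness of the generator. The key observation is
that a H\"older bound at a single point survives mollification with the same
exponent. No small-time estimate for the process is needed. The argument covers
their endpoint theorem for L\'evy processes as well, and it applies to H\"older
spaces with discontinuous exponents. Independently of this, we show that the
pointwise limit theorem used in the original proof requires a stronger
hypothesis, and we prove a corrected version.
\end{abstract}

\section{Introduction}\label{s-intro}

On test functions, the generator $A$ of a rich Feller process $(X_t)_{t\ge0}$ is
an integro-differential operator; the fractional Laplacian
$-(-\Delta)^{\gamma/2}$ and its variable-order relatives are the standard
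examples, see \cite{ltp}. The integro-differential expression often makes sense
for functions which are merely H\"older continuous, and one would like to know
that such functions belong to the domain $\DA$. K\"uhn and Schilling \cite{ks}
established this for L\'evy processes \cite[Theorem~3.2]{ks} and, in their main
theorem, for Feller processes with bounded coefficients and functions with a
variable H\"older exponent $\alpha(x)$ \cite[Theorem~3.5]{ks}. Later work deals
with the opposite inclusion \cite{schauder} and with the localization of
generators \cite{kunze}; we know of no second proof of the theorem itself.

The proof in \cite{ks} has three stages. The first computes the limit
\begin{equation}\label{eq-limit}
  \lim_{t\to0}\frac1t\bigl(\mathbb{E}^xf(X_t)-f(x)\bigr)
\end{equation}
for each $x$, using a maximal inequality, the vague convergence of the rescaled
transition probabilities, and a separate argument for each of three degrees of
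regularity. The second shows that the limit is continuous and vanishes at
infinity; here $f$ and extensions of its first and second derivatives are
mollified, and the uniform continuity of $\alpha$ is used to compare exponents
at neighbouring points. The third invokes the theorem which identifies the
pointwise generator with the strong one.

We do not need the first and the third stage, nor the comparison of exponents.
The mollifications $f_\delta$ of $f$ are in $\DA$, and $A$ is closed, so it is
enough to control $Af_\delta$. Now $Af_\delta(x)$ depends on the Taylor
remainder of $f_\delta$ at the one point $x$. Since an even mollifier reproduces
affine functions, this remainder obeys the same bound as the remainder of $f$ at
$x$, up to a fixed factor (Lemma~\ref{l-moll}). Thus the small jumps contribute
little, uniformly in $x$ and $\delta$, while for the other jumps the uniform
convergence of the mollifications suffices.

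Several ingredients are borrowed. The scheme ``mollify, then use closedness'' is
the one applied in \cite{ks} to L\'evy processes, where the exponent is constant.
The threshold $1+\eps/2$ at which we switch on the gradient term appears in
\cite[Lemma~5.1]{ks}. Subtracting a Taylor polynomial before convolving is a
classical device in the theory of pointwise regularity, see Calder\'on and
Zygmund \cite{cz} and Jaffard \cite{jaffard}. Our contribution is that this
device makes the scheme work for variable coefficients and arbitrary exponents.

The results are stated in Section~\ref{s-main} and proved in
Section~\ref{s-uni}; two standard facts are proved in the appendix.
Section~\ref{s-pw} is not part of that proof. It concerns the pointwise theorem
\cite[Theorem~3.1]{ks}, which fails as stated (Example~\ref{e-flow}) and holds
once its index is modified (Theorem~\ref{t-pw}).

\section{Basic definitions and notation}\label{s-def}

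\textbf{Function spaces:} We write $C_0$ for the continuous functions on $\rd$
which tend to zero at infinity, whether scalar, vector or matrix valued, and
$C_0^j$ for the functions whose derivatives of order at most $j$ lie in $C_0$.
Matrices carry the operator norm, and $C_c^\infty$ is the space of test
functions. For any function $\alpha:\rd\to[0,1]$ let
\[
  \mathcal{C}_0^{\alpha(\cdot)}:=\Bigl\{f\in C_0;\ \sup_{x\in\rd}\,
  \sup_{0<|y|\le1}|y|^{-\alpha(x)}|f(x+y)-f(x)|<\infty\Bigr\}.
\]

\medskip\noindent
\textbf{Feller processes:} Let $(X_t)_{t\ge0}$ be a Feller process with
semigroup $P_tu(x)=\mathbb{E}^xu(X_t)$ and generator $(A,\DA)$ on $C_0$. It is
\emph{rich} if $C_c^\infty\subseteq\DA$. As in \cite{ks}, we assume throughout
that there is no killing term. By the Courr\`ege--von Waldenfels theorem
\cite[Theorem~2.21]{ltp}, a rich process then satisfies
\begin{equation}\label{eq-gen}\begin{aligned}
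  Au(x)={}&b(x)\cdot\nabla u(x)+\tfrac12\tr\bigl(Q(x)\nabla^2u(x)\bigr)\\
  &+\int\bigl(u(x+y)-u(x)-\nabla u(x)\cdot y\,\I_{\{|y|<1\}}\bigr)\,\nu(x,dy),
  \qquad u\in C_c^\infty .
\end{aligned}\end{equation}
Here $(b(x),Q(x),\nu(x,\cdot))$ is a L\'evy triplet for every $x$, and integrals
against $\nu$ exclude the origin. We call $(b,Q,\nu)$ the
\emph{characteristics} and
\[
  q(x,\xi):=-ib(x)\cdot\xi+\tfrac12\xi\cdot Q(x)\xi
  +\int\bigl(1-e^{iy\cdot\xi}+iy\cdot\xi\,\I_{\{|y|<1\}}\bigr)\,\nu(x,dy)
\]
the \emph{symbol}. The process has \emph{bounded coefficients} if
\[
  K:=\sup_{x\in\rd}\Bigl(|b(x)|+|Q(x)|+\int\min\{1,|y|^2\}\,\nu(x,dy)\Bigr)<\infty,
\]
or, equivalently, $|q(x,\xi)|\le c(1+|\xi|^2)$ for all $x,\xi$
\cite[Theorem~2.31]{ltp}. The Blumenthal--Getoor index used in \cite{ks} is
\[
  \beta_\infty^x:=\inf\Bigl\{\gamma>0;\ \limsup_{r\to\infty}\,r^{-\gamma}
  \sup_{|\xi|\le r}|q(x,\xi)|<\infty\Bigr\}.
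\]

\section{Main results}\label{s-main}

Our goal is the following result. It is \cite[Theorem~3.5]{ks}, with continuity
of $\alpha$ in place of uniform continuity; see Remark~\ref{r-reading} for two
comments on the wording.

\begin{theorem}[K\"uhn--Schilling]\label{t-ks}
Consider a rich Feller process with bounded coefficients and continuous $Q$.
Let $\alpha:\rd\to(0,2]$ be continuous and let $\eps\in(0,\inf\alpha)$ satisfy
\[
  \alpha(x)\ge\min\{\beta_\infty^x+\eps,2\}\quad\text{for all }x,
  \qquad
  M:=\sup_{x\in\rd}\int_{|y|\le1}|y|^{\alpha(x)-\eps}\,\nu(x,dy)<\infty .
\]
Let $f\in C_0$. Assume that there are a vector field $g\in C_0$, a matrix field
$h\in C_0$ and a constant $C$ such that, for all $x\in\rd$ and $|y|\le1$:
\begin{enumerate}[label=\upshape(C\arabic*)]
\item if $\alpha(x)\le1$, then $|f(x+y)-f(x)|\le C|y|^{\alpha(x)}$;
\item if $1<\alpha(x)<2$, then $\nabla f(x)=g(x)$ and
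  $|f(x+y)-f(x)-g(x)\cdot y|\le C|y|^{\alpha(x)}$;
\item if $\alpha(x)=2$, then $f$ is twice differentiable near $x$ and
  $\nabla^2f(x)=h(x)$.
\end{enumerate}
Then $f\in\DA$ and, reading $g(x)$ as $\nabla f(x)$ where $\alpha(x)=2$,
\begin{equation}\label{eq-ks}\begin{aligned}
  Af(x)={}&b(x)\cdot g(x)+\tfrac12\tr\bigl(Q(x)h(x)\bigr)\\
  &+\int\bigl(f(x+y)-f(x)-g(x)\cdot y\,\I_{\{|y|<1\}}\bigr)\,\nu(x,dy).
\end{aligned}\end{equation}
\end{theorem}

We obtain this from a criterion which lists what the argument uses. Let
$k:\rd\to\{0,1\}$ and $a:\rd\to[0,2]$ be arbitrary functions, not even assumed
measurable, with $k\le a\le k+1$. Define
\begin{align*}
  R_xu(y)&:=u(x+y)-u(x)-k(x)\,\nabla u(x)\cdot y,\\
  Ju(x)&:=k(x)\,b(x)\cdot\nabla u(x)+\int_{|y|<1}R_xu(y)\,\nu(x,dy)
  +\int_{|y|\ge1}\bigl(u(x+y)-u(x)\bigr)\,\nu(x,dy).
\end{align*}
Where $k(x)=0$, the gradient terms are absent and $u$ need not be differentiable.

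\begin{theorem}\label{t-crit}
Consider a rich Feller process with bounded coefficients and continuous $Q$. Let
$f\in C_0$ be differentiable at the points of $\{k=1\}$, and assume:
\begin{enumerate}[label=\upshape(H\arabic*)]
\item $|R_xf(y)|\le C|y|^{a(x)}$ for all $x\in\rd$ and $|y|\le1$, and
  \[
    m(\rho):=\sup_{x\in\rd}\int_{|y|<\rho}|y|^{a(x)}\,\nu(x,dy)
    \xrightarrow{\rho\to0}0;
  \]
\item $b(x)=\int_{|y|<1}y\,\nu(x,dy)$ on $\{k=0\}$, and $R_xf(y)=o(|y|)$ as
  $y\to0$, uniformly in $x\in\{k=1\}$;
\item on the open set $\{Q\ne0\}$ we have $a=2$, and $f$ is twice differentiable
  there with $\nabla^2f=h$ for some $h\in C_0$.
\end{enumerate}
Then $f\in\DA$ and $Af=Jf+\frac12\tr(Qh)$.
\end{theorem}

For constant $k$ this reads as follows.

\begin{corollary}\label{c-holder}
Consider a rich Feller process with bounded coefficients and $Q=0$. Let
$\alpha:\rd\to[0,2]$ be any function such that
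\begin{equation}\label{eq-ui}
  \lim_{\rho\to0}\,\sup_{x\in\rd}\int_{|y|<\rho}|y|^{\alpha(x)}\,\nu(x,dy)=0 .
\end{equation}
\begin{enumerate}
\item If $\alpha\le1$ and $b(x)=\int_{|y|<1}y\,\nu(x,dy)$ for all $x$, then every
  $f\in\mathcal{C}_0^{\alpha(\cdot)}$ lies in $\DA$, and
  $Af(x)=\int(f(x+y)-f(x))\,\nu(x,dy)$.
\item Every $f\in C_0^1$ with partial derivatives in
  $\mathcal{C}_0^{(\alpha(\cdot)-1)^+}$ lies in $\DA$, and $Af$ is given by
  \eqref{eq-gen} without the second order term.
\end{enumerate}
\end{corollary}

This contains \cite[Corollaries~5.2 and~5.3]{ks}, without their continuity,
sector and index conditions.

\begin{example}[L\'evy processes]
For a L\'evy process and constant $\alpha$, condition \eqref{eq-ui} just says
that $\int_{|y|\le1}|y|^\alpha\,\nu(dy)<\infty$. Corollary~\ref{c-holder} and
Lemma~\ref{l-closed}(ii) therefore give all of \cite[Theorem~3.2]{ks}, with no
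loss in the exponent.
\end{example}

\begin{remark}\label{r-reading}
(i) In \cite{ks}, conditions (C1) and (C2) are printed as the finiteness of a
supremum over $y$ for each $x$, but the proof there uses one constant for all
$x$. This uniformity cannot be dropped. Take $d=1$, $q(x,\xi)=|\xi|^{1/2}$,
$\alpha=1$ and $\eps=1/4$. Choose a non-zero $u\in C_c^\infty((-1,1))$ with
$u\ge0$ and $u(0)=0$, so that $Au(0)=\int u\,d\nu>0$. Put
$u_n(x):=n^{-1}u(n^4(x-n))$. Then $f:=\sum_{n\ge2}u_n\in C_0$ is smooth, so it
satisfies (C1) with a constant depending on $x$. But $f\ge u_n$ and
$f(n)=u_n(n)=0$, so $f\in\DA$ would imply
$Af(n)\ge Au_n(n)=n\,Au(0)\to\infty$.

(ii) The convention $g=\nabla f$ on $\{\alpha=2\}$ is the one spelled out in
\cite[Remark~3.7]{ks}. It is needed because (C2) says nothing about $g$ if, say,
$\alpha\equiv2$.
\end{remark}

\section{Uniform limits}\label{s-uni}

Fix an even function $\varphi\in C_c^\infty$ with support in the unit ball and
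$\int\varphi=1$. For continuous $u$ and $0<\delta\le\frac12$ let
$u_\delta(x):=\int u(x-\delta z)\varphi(z)\,dz$. Since $\varphi$ is even,
$u_\delta=u$ for affine $u$. In this section $c$ denotes constants which depend
only on $\varphi$.

\begin{lemma}\label{l-moll}
Fix $x\in\rd$ and write $k=k(x)$, $a=a(x)$. If $f\in C_0$ satisfies
$|R_xf(y)|\le C|y|^a$ for $|y|\le1$, then
\begin{enumerate}
\item $|R_xf_\delta(y)|\le cC|y|^a$ for $|y|\le\frac12$;
\item $|\nabla f_\delta(x)-\nabla f(x)|\le c\,\delta^{-1}
  \sup_{|y|\le\delta}|R_xf(y)|$ if $k=1$;
\item $|\nabla^2f_\delta(x)|\le cC$ if $a=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r:=R_xf$. Mollifying the definition of $r$ in the variable $y$ gives
\[
  f_\delta(x+y)=f(x)+k\,\nabla f(x)\cdot y+r_\delta(y).
\]
Letting derivatives fall on the kernel, we get for $j=0,1,2$ and $|y|\le\frac12$
\begin{equation}\label{eq-moll}
  |\nabla^jr_\delta(y)|\le c\,\delta^{-j}\sup_{|z|\le|y|+\delta}|r(z)|
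  \le cC\,\delta^{-j}(|y|+\delta)^a .
\end{equation}
Taking $y=0$ proves (ii) and (iii). For (i), note that
\[
  R_xf_\delta(y)=r_\delta(y)-r_\delta(0)-k\,\nabla r_\delta(0)\cdot y .
\]
If $|y|\le\delta$, Taylor's formula and \eqref{eq-moll} bound this by
$cC\delta^{a-k-1}|y|^{k+1}$, which is at most $cC|y|^a$ since $a\le k+1$. If
$|y|>\delta$, we apply \eqref{eq-moll} to each term and obtain the bound
$cC(|y|^a+\delta^a+k\delta^{a-1}|y|)$, which is at most $3cC|y|^a$ since
$a\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-crit}]
We have $f_\delta\to f$ uniformly and $f_\delta\in C_0^2$. By
Lemma~\ref{l-closed}(ii) and the first half of (H2), $f_\delta\in\DA$ and
\[
  Af_\delta=Jf_\delta+\tfrac12\tr(Q\nabla^2f_\delta).
\]
As $Q$ is bounded and continuous, both summands belong to $C_0$.

Lemma~\ref{l-moll}(ii) and the second half of (H2) show that
\[
  \eta_\delta:=2\|f_\delta-f\|_\infty
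  +\sup_{x\in\{k=1\}}|\nabla f_\delta(x)-\nabla f(x)|\xrightarrow{\delta\to0}0
\]
(an empty supremum is zero). By (H1) the integrals defining $Jf$ converge
absolutely. Split the jumps at $|y|=\rho\le\frac12$. Using (H1) and
Lemma~\ref{l-moll}(i) for $|y|<\rho$, and
$|b(x)|+\nu(x,\{|y|\ge\rho\})\le K\rho^{-2}$ for the remaining terms, we find
\[
  \|Jf_\delta-Jf\|_\infty\le cC\,m(\rho)+K\rho^{-2}\eta_\delta .
\]
Let $\delta\to0$ and then $\rho\to0$. It follows that $Jf_\delta\to Jf$
uniformly, and hence $Jf\in C_0$.

On the open set $\{Q\neq0\}$ the Hessians $\nabla^2f_\delta$ are bounded by
$cC$, by Lemma~\ref{l-moll}(iii), and they converge pointwise to $h$, because
$f$ is of class $C^2$ there. Altogether $Af_\delta$ converges boundedly and
pointwise to $Jf+\frac12\tr(Qh)\in C_0$, and Lemma~\ref{l-closed}(i) applies.
\end{proof}

What remains is to check hypotheses.

\begin{proof}[Proof of Theorem~\ref{t-ks}]
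Note that $1+\eps/2<2$. We apply Theorem~\ref{t-crit} with
\[
  k:=\I_{\{\alpha>1+\eps/2\}},\qquad a:=\min\{\alpha,k+1\}.
\]

(H1) Since $a\ge\alpha-\eps/2$, we have $m(\rho)\le M\rho^{\eps/2}$ for
$\rho\le1$. On $\{\alpha<2\}$, conditions (C1) and (C2) give
$|R_xf(y)|\le(C+\|g\|_\infty)|y|^{a(x)}$. Now let $\alpha(x)=2$ and $|y|\le1$.
Let $s\in[0,1]$ be maximal such that the segment from $x$ to $z:=x+sy$ lies in
the closed set $\{\alpha=2\}$. Then
\[
  R_xf(y)=R_zf\bigl((1-s)y\bigr)
  +\int_0^1\bigl(\nabla f(x+\min\{t,s\}y)-\nabla f(x)\bigr)\cdot y\,dt,
\]
and by (C3) the integral is at most $\|h\|_\infty|y|^2$ in modulus. The first
term vanishes if $s=1$. If $s<1$, then $z$ is a limit of points of
$\{1<\alpha<2\}$, and the inequality in (C2) passes to the limit. This yields
$g(z)=\nabla f(z)$ and $|R_zf(w)|\le C|w|^2$ for $|w|\le1$. In both cases
$|R_xf(y)|\le(C+\|h\|_\infty)|y|^2$.

(H2) On $\{k=1\}$ the bound just proved is $O(|y|^{1+\eps/2})$, uniformly in
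$x$. On $\{k=0\}$ we have $\beta_\infty^x\le\alpha(x)-\eps<1$ and hence also
$\int_{|y|<1}|y|\,\nu(x,dy)\le M$, so Lemma~\ref{l-index}(ii) applies.

(H3) If $\alpha(x)<2$, then $\beta_\infty^x<2$, and $Q(x)=0$ by
Lemma~\ref{l-index}(i). So $\{Q\ne0\}\subseteq\{\alpha=2\}$, and (H3) follows
from (C3).

Finally, $Jf+\frac12\tr(Qh)$ is the right-hand side of \eqref{eq-ks}: on
$\{k=1\}$ we have $g=\nabla f$, and on $\{k=0\}$ the two terms containing $g$
cancel by (H2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-holder}]
Condition (H3) is void. For (i) take $k=0$ and $a=\alpha$. For (ii) take $k=1$
and $a=\max\{\alpha,1\}$. The mean value theorem gives
$|R_xf(y)|\le|y|\sup_{|z|\le|y|}|\nabla f(x+z)-\nabla f(x)|$. Uniformly in $x$,
this is $O(|y|^{a(x)})$ by assumption, and it is $o(|y|)$ because $\nabla f$ is
uniformly continuous.
\end{proof}

\section{Pointwise limits}\label{s-pw}

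According to \cite[Theorem~3.1]{ks}, the limit \eqref{eq-limit} exists and is
finite at $x_0$ whenever $f\in C_0$ satisfies a H\"older condition of order
$\alpha>\beta_\infty^{x_0}$ at $x_0$. However, $\beta_\infty^{x_0}$ sees the
symbol only at $x_0$, and the process may leave this point immediately.

\begin{example}\label{e-flow}
The map $\Phi(s):=s^3/(1+s^2)$ is a homeomorphism of $\R$ with a bounded
continuous derivative. Under $\mathbb{P}^x$ let $X_t:=\Phi(\Phi^{-1}(x)+t)$. The
isometry $u\mapsto u\circ\Phi$ of $C_0$ turns $P_t$ into the translation
semigroup and maps $C_c^\infty$ into itself. Hence $(X_t)_{t\ge0}$ is a rich
Feller process with bounded coefficients and symbol
$q(x,\xi)=-i\Phi'(\Phi^{-1}(x))\,\xi$. As $\Phi'(0)=0$, we have
$\beta_\infty^0=0$. Yet if $f\in C_0$ equals $|x|^{1/4}$ on $[-1,1]$, then
\[
  \frac1t\bigl(\mathbb{E}^0f(X_t)-f(0)\bigr)\sim t^{-1/4}\xrightarrow{t\to0}\infty .
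\]
\end{example}

The step of the proof in \cite{ks} which breaks down is the application of
Fatou's lemma to an upper limit without an integrable majorant. The remedy is to
take a supremum over a shrinking ball, as in Schilling's original indices
\cite{rs98}. Put
\[
  H(s):=\sup_{|x-x_0|\le s}\,\sup_{|\xi|\le1/s}|q(x,\xi)|,\qquad
  \bar\beta^{x_0}:=\inf\Bigl\{\gamma>0;\ \limsup_{s\to0}s^\gamma H(s)<\infty\Bigr\}.
\]
For L\'evy processes $\bar\beta^{x_0}=\beta_\infty^{x_0}$. We use the maximal
inequality of \cite{rs98}, see \cite[Theorem~5.1]{ltp}: for a rich Feller
process there is a constant $c$ such that
\begin{equation}\label{eq-max}
  \mathbb{P}^{x_0}\bigl(|X_t-x_0|>s\bigr)\le c\,t\,H(s),\qquad s,t>0 .
\end{equation}

\begin{theorem}\label{t-pw}
Consider a rich Feller process, $x_0\in\rd$ and $f\in C_0$. Assume one of the
following, where $\alpha>\bar\beta^{x_0}$ and $y$ ranges over the unit ball:
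\begin{enumerate}[label=\upshape(A\arabic*)]
\item $|f(x_0+y)-f(x_0)|\le C|y|^\alpha$;
\item $\nabla f(x_0)$ exists and
  $|f(x_0+y)-f(x_0)-\nabla f(x_0)\cdot y|\le C|y|^\alpha$;
\item $f$ is of class $C^2$ near $x_0$.
\end{enumerate}
Then the limit \eqref{eq-limit} exists at $x_0$. It equals the right-hand side
of \eqref{eq-gen} for $u=f$ and $x=x_0$, with all terms containing derivatives
deleted in case \textup{(A1)} and the second order term deleted in case
\textup{(A2)}.
\end{theorem}

\begin{proof}
Take $x_0=0$, and write $\mu_t:=t^{-1}\mathbb{P}^0(X_t\in\cdot)$ and
$\nu:=\nu(0,\cdot)$. Let $p\in C_c^\infty$ agree near $0$ with the Taylor
polynomial of $f$ of order $0$, $1$ or $2$, respectively, and put $r:=f-p$.
Since \eqref{eq-gen} holds for $p$, we must show that
$\int r\,d\mu_t\to\int r\,d\nu$. Again by \eqref{eq-gen}, this is true if $r$ is
replaced by any $v\in V:=C_c^\infty(\rd\setminus\{0\})$.

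Let $\omega_\rho(y):=\min\{|y|,\rho\}^\alpha$ in the first two cases. In the
third let $\omega_\rho(y):=\rho\min\{|y|^2,1\}$ and $C:=1$. We claim that
\[
  N(\rho):=\limsup_{t\to0}\int\omega_\rho\,d\mu_t\xrightarrow{\rho\to0}0 .
\]
In the first two cases \eqref{eq-max} gives
$N(\rho)\le c\alpha\int_0^\rho s^{\alpha-1}H(s)\,ds$, which tends to $0$ since
$\alpha>\bar\beta^{0}$. In the third, pick $w\in C_c^\infty$ with $w(0)=1$ and
$w(y)\le1-\min\{|y|^2,1\}$; then $N(\rho)\le-\rho\,Aw(0)$. This proves the
claim. Approximating $\omega_\rho$ from below by elements of $V$, we also get
$\int\omega_\rho\,d\nu\le N(\rho)$.

Near $0$ we have $|r|\le C\omega_\rho$, and outside any neighbourhood of $0$ the
function $\omega_\rho$ is bounded away from zero. Cutting $r\in C_0$ off near
$0$ and approximating the rest uniformly, we therefore find $v\in V$ with
$|r-v|\le(C+1)\omega_\rho$. Hence $r$ is $\nu$-integrable and
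\[
  \limsup_{t\to0}\Bigl|\int r\,d\mu_t-\int r\,d\nu\Bigr|\le2(C+1)N(\rho)
  \xrightarrow{\rho\to0}0 .\qedhere
\]
\end{proof}

\appendix
\section{Appendix}

Both lemmas are standard. For Lemma~\ref{l-closed}(ii) compare
\cite[Theorem~2.37]{ltp}, and for Lemma~\ref{l-index} compare
\cite[Proposition~I.2]{bertoin} and \cite[Lemma~A.3]{ks}.

\begin{lemma}\label{l-closed}
Let $A$ be the generator of a Feller process.
\begin{enumerate}
\item If $u_n\in\DA$, $u_n\to u$ uniformly, and $Au_n\to v\in C_0$ boundedly and
  pointwise, then $u\in\DA$ and $Au=v$.
\item If the process is rich and has bounded coefficients, then
  $C_0^2\subseteq\DA$, and \eqref{eq-gen} holds for $u\in C_0^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Dominated convergence in $P_tu_n-u_n=\int_0^tP_sAu_n\,ds$ gives
$P_tu-u=\int_0^tP_sv\,ds$. Divide by $t$ and use $\|P_sv-v\|_\infty\to0$ as
$s\to0$.

(ii) Since $K<\infty$, the right-hand side of \eqref{eq-gen} is bounded by a
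constant times the $C^2$-norm of $u$. Test functions are dense in $C_0^2$ for
this norm, so (i) applies.
\end{proof}

\begin{lemma}\label{l-index}
Fix $x\in\rd$.
\begin{enumerate}
\item If $\beta_\infty^x<2$, then $Q(x)=0$.
\item If $\beta_\infty^x<1$ and $\int_{|y|<1}|y|\,\nu(x,dy)<\infty$, then
  $b(x)=\int_{|y|<1}y\,\nu(x,dy)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\xi$ and let $r\to\infty$. By dominated convergence,
$r^{-2}q(x,r\xi)\to\frac12\xi\cdot Q(x)\xi$, and this limit is zero if
$\beta_\infty^x<2$. In the situation of (ii) we thus have $Q(x)=0$, and dominated
convergence gives
$r^{-1}q(x,r\xi)\to-i\bigl(b(x)-\int_{|y|<1}y\,\nu(x,dy)\bigr)\cdot\xi$. This
limit is zero since $\beta_\infty^x<1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bertoin} J.~Bertoin, \emph{L\'evy Processes}, Cambridge University
Press, 1996.

\bibitem{ltp} B.~B\"ottcher, R.\,L.~Schilling, J.~Wang, \emph{L\'evy-Type
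Processes: Construction, Approximation and Sample Path Properties} (L\'evy
Matters III), Lecture Notes in Math.\ 2099, Springer, 2013.

\bibitem{cz} A.\,P.~Calder\'on, A.~Zygmund, Local properties of solutions of
elliptic partial differential equations, \emph{Studia Math.}\ 20 (1961),
171--225.

\bibitem{jaffard} S.~Jaffard, Wavelet techniques for pointwise regularity,
\emph{Ann.\ Fac.\ Sci.\ Toulouse Math.}\ (6) 15 (2006), 3--33.

\bibitem{schauder} F.~K\"uhn, Schauder estimates for Poisson equations
associated with non-local Feller generators, arXiv:1902.01760.

\bibitem{ks} F.~K\"uhn, R.\,L.~Schilling, On the domain of fractional Laplacians
and related generators of Feller processes, \emph{J.\ Funct.\ Anal.}\ 276
(2019), 2397--2439; arXiv:1610.08197.

\bibitem{kunze} M.~Kunze, J.~Mui, Localization of generators of Markov processes
via the Dynkin operator, arXiv:2610.38761.

\bibitem{rs98} R.\,L.~Schilling, Growth and H\"older conditions for the sample
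paths of Feller processes, \emph{Probab.\ Theory Related Fields} 112 (1998),
565--611.

\end{thebibliography}

\end{document}
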